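\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{{\bf All Local Hamiltonian Structures of the Truncated Generalized
Benney Lattice and the Heavenly Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We determine all the local Hamiltonian structures, of arbitrary order, of
the $N$ component truncation of the generalized Benney lattice. There are
exactly $k+1+\lfloor k/(N-1)\rfloor$ independent structures of each odd
order $k$, and none of even order. For the heavenly equation, which is the
case $N=2$, this number is $2k+1$ and we give the operators in closed form.
We prove that any two of the structures are compatible and that all the
hydrodynamic charges are in involution with respect to each of them. We
also find the full algebra of local recursion operators. It has three
generators, one of which is of order $N-1$. The classification extends to
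the principal hierarchy of a semisimple Frobenius manifold under an
indecomposability condition, which we show to be necessary as well.

\section{Introduction}

The generalized Benney lattice, introduced by Constandache, Das and Popowicz
\cite{cdp} as a variant of Benney's moment equations \cite{benney}, is the
chain
\begin{equation}
A_{k,t}=A_{k+1,x}+(2k+1)A_kA_{0,x},\qquad k=0,1,2,\cdots
\end{equation}
In terms of $L=p^{-1}+\sum_kA_kp^{2k+1}$, it reads
$L_t=p^{-2}L_x+A_{0,x}\,pL_p$. If we set $q=p^{-2}$ and
$\lambda=L^2=q+\sum_{j\geq0}w_jq^{-j}$, this becomes
\begin{equation}
\lambda_t=q\,(\lambda_x-w_{0,x}\lambda_q)\label{lax}
\end{equation}
The series for $\lambda$ can be cut off at any $N\geq2$, which leaves
\begin{equation}
w_{j,t}=w_{j+1,x}+jw_jw_{0,x},\qquad j=0,\cdots,N-1,\qquad w_N=0
\label{trunc}
\end{equation}
These truncations are flows of the multicomponent dispersionless Toda
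hierarchy \cite{fs}. For $N=2$, with $b=w_0$ and $a=w_1$, we have
\begin{equation}
a_t=ab_x,\qquad b_t=a_x\label{heav}
\end{equation}
which is the heavenly equation $(\ln a)_{tt}=a_{xx}$ or, in other variables,
a generalized Chaplygin gas. The main result of \cite{cdp} is that
(\ref{heav}) has two compatible Hamiltonian structures and two series of
charges which are in involution for both.

Further structures are known. A third one of first order is the long wave
limit of the cubic Toda bracket \cite{kup}, and parallels the one for the
polytropic gas \cite{nutku}. Pavlov and Tsarev \cite{pt} described when an
Egorov system has three structures of first order (see also \cite{romano}).
Olver and Nutku \cite{on} found a structure of third order for two component
systems, with coefficients rational in the derivatives of the fields. It is
built from a first order recursion operator of the kind studied by Sheftel
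and Teshukov \cite{sheftel,teshukov}. The work closest to ours is that of
Pavlov \cite{pavlov}, who extended this construction to $N$ components and
obtained local structures of every odd order by composing operators of first
order. He also asked how many structures of this type a given system can
have. As far as we know, no complete list covering all orders has been
obtained, even for (\ref{heav}).

In this paper, we will give such a list. By a local Hamiltonian structure of
a system we mean a skew-adjoint matrix differential operator ${\cal D}$ which
satisfies the Jacobi identity and generates the system from some local
Hamiltonian. Its coefficients may be arbitrary analytic functions of $x$, the
fields and finitely many of their derivatives. We work over $\mathbb C$, near
a generic point. Our main result is the following.

\medskip
\noindent{\em The local Hamiltonian structures of (\ref{trunc}), together
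with zero, form a vector space, so that any two are compatible. They all have
odd order, and the space of those of order at most $k$, modulo those of lower
order, has the dimension}
\begin{equation}
\nu_k=k+1+\left\lfloor\frac{k}{N-1}\right\rfloor,\qquad k=1,3,5,\cdots
\label{count}
\end{equation}
{\em All the conserved charges of hydrodynamic type are in involution with
respect to each of these structures.}
\medskip

The operators themselves are given in (\ref{all}). For $N\geq3$, products of
first order recursion operators account only for $k+1$ of them. The others
involve a recursion operator of order $N-1$, which appears to be new.

In section 2, we place (\ref{trunc}) in a class of systems for which the whole
argument can be carried out. We classify the local recursion operators of
these systems in section 3 and their Hamiltonian structures in section 4. The
heavenly equation is worked out in section 5, and we close with other
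applications and the limits of the result.

\section{Truncated Generalized Benney Lattice}

Let $q_1,\cdots,q_N$ be the zeros of $\lambda'=\lambda_q$. Generically they are
distinct and nonzero, and we define
\begin{equation}
u_i=\lambda(q_i),\qquad H_i^2=\frac{1}{q_i^2\lambda''(q_i)}
\end{equation}
Since $\partial u_i/\partial w_j=q_i^{-j}$, the $u_i$ are local coordinates,
and (\ref{lax}) gives
\begin{equation}
u_{i,t}=v_i\,u_{i,x}\label{diag}
\end{equation}
with $v_i=q_i$. (Repeated indices are not summed.) Let
$\partial_j=\partial/\partial u_j$. The function $\partial_j\lambda$ is the
polynomial of degree at most $N-1$ in $q^{-1}$ which equals $\delta_{ij}$ at
$q_i$. Therefore, $\partial_j\lambda=\kappa_j\lambda'$ with
$\kappa_j=H_j^2qq_j/(q-q_j)$. For $i\neq j$, differentiating at $q_i$ gives
$\partial_jq_i=-\kappa_j(q_i)$ and
$\partial_j\ln H_i=\kappa_j(q_i)/q_i-\kappa_j'(q_i)$. These relations say that
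both $\psi_i=H_i$ and $\psi_i=v_iH_i$ solve
\begin{equation}
\partial_j\psi_i=\gamma_{ij}\psi_j,\qquad i\neq j\label{darboux}
\end{equation}
where
\begin{equation}
\gamma_{ij}=\frac{H_iH_j\,q_iq_j}{(q_i-q_j)^2}\label{gamma}
\end{equation}
With $e=\sum_j\partial_j$ and $i,j,k$ distinct, we also have
\begin{equation}
\gamma_{ij}=\gamma_{ji},\quad \partial_k\gamma_{ij}=\gamma_{ik}\gamma_{kj},
\quad e\gamma_{ij}=0,\quad \sum_lu_l\partial_l\gamma_{ij}=-\gamma_{ij}
\label{egorov}
\end{equation}
The second relation follows by cross differentiation of (\ref{darboux}) for
its two solutions, because $v_j\neq v_k$. The last two express the behavior of
(\ref{gamma}) under $\lambda\to\lambda+c$ and $\lambda(q)\to c\lambda(q/c)$.

From now on, we consider {\em any} analytic system (\ref{diag}) with $N\geq2$,
distinct $u_i$ and distinct $v_i$, for which (\ref{darboux}) has solutions
$H_i\neq0$ and $v_iH_i$, with coefficients obeying (\ref{egorov}). This class
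contains all the flows with distinct velocities in the principal hierarchy of
a semisimple Frobenius manifold \cite{dub}.

Let us recall the linear problem attached to (\ref{egorov}) \cite{dub}. We
write $U,H,v$ for the diagonal matrices with entries $u_i,H_i,v_i$, and $E_j$
for the $j$th diagonal matrix unit. We set $\Gamma=(\gamma_{ij})$, with zero
diagonal, and
\begin{equation}
V_j=[\Gamma,E_j],\qquad V=[\Gamma,U],\qquad \theta=z\,\partial_z
\end{equation}
Then (\ref{darboux}) is equivalent to $\partial_j\psi=(E_je+V_j)\psi$, and the
equations
\begin{equation}
\partial_j\Psi=(zE_j+V_j)\Psi,\qquad\theta\Psi=(zU+V)\Psi\label{linear}
\end{equation}
are compatible. The columns of $\Psi$ solve (\ref{darboux}), and
$e\Psi=z\Psi$. The antisymmetric matrix $V$ has constant eigenvalues
$\mu_\alpha$, and we denote its characteristic polynomial by $\chi$. There is a
unique formal solution of (\ref{linear}) of the form
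\begin{equation}
\hat\Psi=Y\exp(zU),\qquad Y=1+\sum_{k\geq1}Y_k(u)z^{-k}
\end{equation}
whose coefficients are fixed by $[U,Y_{k+1}]=-(V+k)Y_k$. It satisfies
\begin{equation}
Y(z)^{-1}=Y(-z)^T,\qquad Y_k(s+\tau u)=\tau^{-k}Y_k(u)\label{Yprop}
\end{equation}
where $s$ is added to every coordinate.

We need two notions derived from $\hat\Psi$. For a constant diagonal matrix
$C$, let $G_C=YCY^{-1}$. We call the system {\em indecomposable} if the series
$G_C$ terminates, identically in $u$, only when $C$ is scalar. Note that
$\theta G_C=[zU+V,G_C]$ and $G_C(z)^T=G_C(-z)$. Hence, if $G_C$ terminates at
some point $u$, its last nonzero term $Gz^{-m}$ obeys
\begin{equation}
VG+GV^T=-mG,\qquad G^T=(-1)^mG\label{last}
\end{equation}
Thus $m$ is bounded in terms of the $\mu_\alpha$, and termination is an
analytic condition on $u$. If it holds for a non-scalar $C$, it holds for all
polynomials in $C$, and so for one of the finitely many non-scalar diagonal
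projectors. For an indecomposable system we may, therefore, discard a proper
analytic subset and assume that no $G_C$ with non-scalar $C$ terminates at any
point.

Next, for $g\in\mathbb C[\theta]$, (\ref{linear}) gives
\begin{equation}
g(\theta)\hat\Psi=S_g\hat\Psi,\qquad S_g=g(\Theta)1,\qquad
\Theta S=\theta S+S(zU+V)\label{Sg}
\end{equation}
If $g$ is monic of degree $l$, then $S_g$ is a polynomial in $z$ with leading
term $z^lU^l$. Those $g$ for which $z^{-n}S_g$ is a polynomial in $z$, for all
$u$, form an ideal. We denote its monic generator by $m_n$, so that $m_n=1$ for
$n\leq0$. Applying $e^j$ to (\ref{Sg}), we find $g(\Theta)z^j=(e+z)^jS_g$.
Consequently, for $n\geq1$, $g$ belongs to the ideal precisely when
$g(\Theta)$ annihilates all polynomial row vectors modulo $z^n$, for all $u$.
On this $nN$ dimensional space, $\Theta$ is block triangular with the diagonal
blocks $V,V+1,\cdots,V+n-1$.

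Let us now determine these data for the truncation (\ref{trunc}). The spectrum
of $V$ is known \cite{dz}, but it is quickly derived. The vectors
$\psi^{(\alpha)}_i=H_iq_i^{-\alpha}$, $\alpha=0,\cdots,N-1$, form a basis, and
(\ref{gamma}) gives
\begin{equation}
(V\psi^{(\alpha)})_i=H_iq_i\sum_{j\neq i}\mathop{\rm Res}_{q=q_j}
\frac{(\lambda-u_i)\,q^{-\alpha}\,dq}{q\lambda'\,(q-q_i)^2}
\end{equation}
The differential has the residue $\frac12q_i^{-\alpha-1}$ at $q_i$ and none at
infinity. At $q=0$, the Taylor series of $(\lambda-u_i)/(q\lambda')$ starts
with $-1/(N-1)$ and is independent of $i$ through order $q^{N-2}$. By the
residue theorem, $V\psi^{(\alpha)}$ is then equal to
$\mu_\alpha\psi^{(\alpha)}$ plus a combination of the $\psi^{(\beta)}$ with
$\beta<\alpha$, where
\begin{equation}
\mu_\alpha=-\frac12+\frac{\alpha}{N-1},\qquad\alpha=0,\cdots,N-1\label{spec}
\end{equation}
In particular, ${\bf H}=\psi^{(0)}$ satisfies $V{\bf H}=-\frac12{\bf H}$ and
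${\bf H}^TV=\frac12{\bf H}^T$. In the same way,
\begin{equation}
{\bf H}^TU{\bf H}=\sum_i\mathop{\rm Res}_{q=q_i}\frac{\lambda\,dq}{q^2\lambda'}
=\frac{N}{N-1}\label{HUH}
\end{equation}

The map $G\mapsto VG+GV^T$ has the eigenvalues $\mu_\alpha+\mu_\beta\geq-1$. On
antisymmetric matrices only $\alpha\neq\beta$ occurs, and the inequality is
strict. Thus (\ref{last}) forces $m=0$ and $[V,C]=0$. No off-diagonal entry of
$V$ vanishes, by (\ref{gamma}), so that $C$ is scalar. This shows that {\em the
truncation is indecomposable}.

The eigenvalues of $\Theta$ modulo $z^n$ are simple, except for the double
eigenvalues $j+\frac12$, $j=0,\cdots,n-2$. If one of these had two independent
eigenvectors, it would have one of the form
$z^j{\bf H}^T+z^{j+1}\rho+\cdots$, with $\rho\,(V+\frac12)=-{\bf H}^TU$.
Multiplying on the right by ${\bf H}$, we would contradict (\ref{HUH}). The
minimal polynomial of $\Theta$ is, therefore, its characteristic polynomial,
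and for (\ref{trunc}) we obtain
\begin{equation}
m_n(\theta)=\chi(\theta)\chi(\theta-1)\cdots\chi(\theta-n+1),\qquad n\geq1
\label{mn}
\end{equation}

\section{Recursion Operators}

Let $D$ and $D_t$ denote the total derivatives in $x$ and $t$, the latter
evaluated with (\ref{diag}). We introduce
\begin{equation}
X_i=D_t-v_iD,\qquad c_{ij}=(v_j-v_i)u_{j,x},\qquad
(\Lambda\phi)_i=X_i\phi_i-\sum_jc_{ij}\gamma_{ij}\phi_j
\end{equation}
On functions of $u$ we have $X_i=\sum_jc_{ij}\partial_j$, so that $\Lambda$
annihilates every solution of (\ref{darboux}). The linearization of
(\ref{diag}) is $(D_t-\ell)\xi=0$, where
$(\ell\xi)_i=v_iD\xi_i+u_{i,x}\sum_j(\partial_jv_i)\xi_j$. Substituting
$\xi_i=u_{i,x}\phi_i/H_i$ and using
$\partial_jv_i=(v_j-v_i)\gamma_{ij}H_j/H_i$ for $j\neq i$, we obtain the first
of the identities
\begin{equation}
(D_t-\ell)\,H^{-1}U_x=H^{-1}U_x\,\Lambda,\qquad(D_t+\ell^*)\,H=H\Lambda
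\label{gauge}
\end{equation}
The second is its adjoint, since
$U_x\Lambda=U_xD_t-U_tD-U_x[\Gamma,v]U_x$ is skew-adjoint. Up to conjugation by
$H^{-1}U_x$, the local recursion operators are thus the matrix differential
operators ${\cal R}$ in $D$ which commute with $\Lambda$, and we will use the
name for these. In this section the coefficients may also depend on $t$. We
work with germs at a point where all $u_{i,x}\neq0$.

Two such operators are of the Sheftel--Teshukov type
\cite{sheftel,teshukov,pavlov}, namely
\begin{equation}
{\cal E}=U_x^{-1}\left(D-[\Gamma,U_x]\right),\qquad{\cal T}=U{\cal E}+V
\end{equation}
They act on the solutions of (\ref{darboux}) as $e$ and $\sum_ju_j\partial_j$.
Any differential operator can be written uniquely as
${\cal R}=\sum_ka_k{\cal E}^k$, and we call $S(z)=\sum_ka_kz^k$ its symbol. For
a fundamental solution of (\ref{linear}), ${\cal R}\Psi=S\Psi$. An operator in
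$D$ which annihilates $\Psi$ for all $z\neq0$ is, therefore, zero. Since
$[\Lambda,{\cal R}]$ does not contain $D_t$, it vanishes exactly when
$\Lambda(S\Psi)=0$. In terms of the rows $S^i$ of $S$, this is
\begin{equation}
X_iS^i+\sum_jc_{ij}\left(S^i(zE_j+V_j)-\gamma_{ij}S^j\right)=0\label{det}
\end{equation}
For a symbol depending on $u$ and $z$ alone, a sufficient condition is
\begin{equation}
\partial_jS^i+S^i(zE_j+V_j)=\gamma_{ij}S^j,\qquad j\neq i\label{split}
\end{equation}
This says that $S\hat\Psi$ solves (\ref{darboux}). It also implies that
${\cal R}$ maps every solution $\psi$ of (\ref{darboux}) to another one, namely
$\sum_ka_ke^k\psi$.

Since $z^{-n}g(\theta)\hat\Psi$ solves (\ref{darboux}), there is a local
recursion operator with the symbol $z^{-n}S_g$ whenever $m_n$ divides $g$.
From ${\cal E}\hat\Psi=z\hat\Psi$ and ${\cal T}\hat\Psi=\theta\hat\Psi$, we see
that ${\cal E}{\cal T}=({\cal T}+1){\cal E}$ and that this operator is
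\begin{equation}
{\cal R}_{n,g}=g({\cal T})\,{\cal E}^{-n},\qquad n\in\mathbb Z,\qquad m_n\mid g
\label{Rng}
\end{equation}
For $n>0$ the division by ${\cal E}^n$ is exact. We will now prove that {\em
every local recursion operator of an indecomposable system is a finite linear
combination of the operators (\ref{Rng})}. The proof has five steps, in which
$y_i(z)$ stands for the $i$th column of $Y$.

\medskip
(i) {\em At any point $u$, no nonzero multiple of $y_i(z)$ by a Laurent series
in $z^{-1}$ is a polynomial vector.}

Otherwise $y_i=\kappa\rho$, where $\kappa$ is a Laurent series and $\rho$ is a
polynomial vector with coprime entries. The equation
$\theta y_i=(z(U-u_i)+V)y_i$ shows that $(\theta\kappa/\kappa)\rho$ is
polynomial, and so $\theta\kappa/\kappa$ is a polynomial. But it is also an
integer plus $O(z^{-1})$. Hence $\kappa$ is a monomial and $y_i$ terminates.
Then $G_{E_i}=y_i(z)y_i(-z)^T$ terminates as well, which has been excluded.

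\medskip
(ii) {\em If a function $I$ of $x,t,u,u_x,\cdots$ satisfies $X_iI=0$, then it
is a function of $u_i$ alone.}

Both $DI$ and $u_{i,x}$ solve $X_if=(Dv_i)f$, so that $I'=DI/u_{i,x}$ satisfies
$X_iI'=0$. Let $\partial_\xi$ be the evolutionary derivation with
$\partial_\xi u=\xi$. If $(D_t-\ell)\xi=0$, it commutes with $D$ and $D_t$, and
we get $X_i\partial_\xi I=(\partial_\xi v_i)DI$ and
$X_i\xi_i=(\partial_\xi v_i)u_{i,x}$. Therefore,
\begin{equation}
X_i\left(\partial_\xi I-I'\xi_i\right)=0
\end{equation}
With $\xi=H^{-1}U_x\phi$, the expression in parentheses is a differential
operator acting on $\phi$. Its symbol $\alpha(z)$ is a polynomial row vector.
Taking for $\phi$ the columns of $\Psi$, we find
$X_i\alpha+\sum_jc_{ij}\,\alpha(zE_j+V_j)=0$. The entries of $\beta=\alpha Y$
then obey $X_i\beta_j=-zc_{ij}\beta_j$. For $j\neq i$ we have $c_{ij}\neq0$,
and the highest power of $z$ shows that $\beta_j=0$. Thus
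$\alpha=\beta_i\,y_i(-z)^T$, and $\alpha=0$ by (i).

It follows that $\partial_\xi I=I'\xi_i$ for arbitrary $\xi$. This means that
$I=I(x,t,u_i)$ and $\partial I/\partial u_i=I'$. The last relation gives
$\partial I/\partial x=0$, and then $X_iI=0$ gives $\partial I/\partial t=0$.

\medskip
(iii) {\em The solutions of (\ref{det}) which are Laurent series in $z^{-1}$
are exactly}
\begin{equation}
S[f]=\sum_iS_{(i)},\qquad
S_{(i)}=\sum_{l\geq0}\frac1{l!}\,(\partial_\sigma^lf_i)(u_i,z)\,
\left(\partial_z^ly_i(z)\right)y_i(-z)^T\label{formal}
\end{equation}
{\em where $f_i(\sigma,z)=\sum_{k\leq k_0}f_{ik}(\sigma)z^k$, with arbitrary
analytic germs $f_{ik}$.}

Each power of $z$ in (\ref{formal}) receives finitely many contributions. If
$f_i=\sigma^lz^k$ and the other $f_j$ vanish, the Leibniz rule gives
\begin{equation}
S[f]\hat\Psi=z^k(\partial_z^l\hat\Psi)E_i\label{mono}
\end{equation}
so that (\ref{split}) holds. (This use of operators in the spectral parameter
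is familiar from the theory of additional symmetries \cite{os}.) At a given
point, each coefficient of (\ref{split}) is linear in finitely many derivatives
of the $f_{ik}$, which can be matched by polynomials. Hence (\ref{split}), and
with it (\ref{det}), holds for all $f$.

Conversely, let $a_kz^k$ be the leading term of a solution of (\ref{det}). The
coefficient of $z^{k+1}$ gives $c_{ij}(a_k)_{ij}=0$, so that $a_k$ is diagonal.
The $i$th entry of the coefficient of $z^k$ then gives $X_i(a_k)_{ii}=0$. By
(ii), $(a_k)_{ii}=f_{ik}(u_i)$. We subtract the series (\ref{formal}) with this
leading term and repeat the argument, which proves the claim.

\medskip
(iv) {\em If $S[f]$ is a polynomial in $z$, then the $f_{ik}$ are polynomials
of bounded degree.}

Let $u^0$ be the base point, and let us restrict to the plane $u=s+\tau u^0$,
near $s=0$, $\tau=1$. Fix a negative power of $z$, and let $B_i$ be its
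coefficient in $\tau^KS_{(i)}$. By (\ref{Yprop}), for $K$ large, $B_i$ is a
polynomial of degree at most $K$ in $\tau$ whose coefficients are functions of
$s+\tau u_i^0$. Thus $\delta_i^{K+1}B_i=0$, where
$\delta_i=\partial_\tau-u_i^0\partial_s$. Since $\sum_jB_j=0$, the function
$B_i$ is also annihilated by $\prod_{j\neq i}\delta_j^{K+1}$. Two coprime forms
in $\partial_s,\partial_\tau$ generate an ideal containing all the forms of
sufficiently high degree. Therefore, $B_i$ is a polynomial in $s$ and $\tau$.

Now set $\tau=1$, so that $y_i$ is independent of $s$. Let $\varphi$ be any
linear functional on germs of functions of $s$ which vanishes on polynomials,
and apply it to every coefficient of $S_{(i)}$. By what we have just seen, the
result is a polynomial in $z$. By (\ref{formal}), each of its rows is a
multiple of $y_i(-z)^T$. It vanishes by (i). As $\varphi$ is arbitrary, all the
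coefficients of $S_{(i)}$ are polynomials in $s$.

The sum $S[f]$ has only finitely many coefficients, so that
$e^{l_0+1}S[f]=S[\partial_\sigma^{l_0+1}f]$ vanishes on the line $\tau=1$ for
some $l_0$. On this line, a series (\ref{formal}) with $f\neq0$ has the nonzero
leading coefficient ${\rm diag}(f_{ik}(s+u_i^0))$. We conclude that
$\partial_\sigma^{l_0+1}f=0$.

\medskip
(v) {\em Such an $S[f]$ is a finite sum of polynomial symbols $z^{-n}S_g$.}

Let us group the monomials $\sigma^lz^k$ of $f$ according to $n=l-k$. Each
group is finite, since $l\leq l_0$. By (\ref{Yprop}), its contribution to the
coefficient of $z^j$ is homogeneous in $u$ of degree $j+n$. Different groups
cannot cancel, and so each one gives a polynomial in $z$. Its degree is at most
$l_0-n$, so that only $-k_0\leq n\leq l_0$ can occur. By (\ref{mono}), a single
group has the form $z^{-n}\Sigma(g_1,\cdots,g_N)$, where the $g_i$ are
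polynomials and
\begin{equation}
\Sigma(g_1,\cdots,g_N)=\sum_i\left(g_i(\theta)\hat\Psi\right)E_i\hat\Psi^{-1}
\end{equation}
It remains to show that the $g_i$ coincide when $\Sigma$ terminates. Since
$\Sigma(g_1,\cdots,g_1)=S_{g_1}$ terminates, we may subtract it and assume that
$g_1=0$. From $e\hat\Psi=z\hat\Psi$, we have
\begin{equation}
e\,\Sigma(g_1,\cdots,g_N)=z\,\Sigma(\Delta g_1,\cdots,\Delta g_N),\qquad
\Delta g(\theta)=g(\theta+1)-g(\theta)
\end{equation}
If some $g_i$ were nonzero, repeated differences would lead to constants $C_i$,
not all zero and with $C_1=0$, for which $\Sigma=G_C$ terminates. This
contradicts indecomposability and completes the proof.

\medskip
A basis of the recursion operators is obtained by taking $g=\theta^jm_n$,
$j\geq0$, in (\ref{Rng}). Such an operator has the order $k=\deg g-n$ and the
leading symbol $z^kU^{n+k}$. These leading symbols are linearly independent.
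The number of independent recursion operators of order $k\geq0$, modulo those
of lower order, is therefore
\begin{equation}
\nu_k=\#\left\{n\in\mathbb Z:\ \deg m_n\leq n+k\right\}\label{nu}
\end{equation}
For the truncation (\ref{trunc}), the condition reads $-k\leq n\leq k/(N-1)$ by
(\ref{mn}), which gives the value in (\ref{count}). Moreover,
\begin{equation}
{\cal F}=\chi({\cal T})\,{\cal E}^{-1}
\end{equation}
is a differential operator of order $N-1$, and
${\cal F}^n=m_n({\cal T}){\cal E}^{-n}$. Thus, {\em the local recursion
operators of (\ref{trunc}) are generated by ${\cal E},{\cal T},{\cal F}$}, with
\begin{equation}
[{\cal E},{\cal T}]={\cal E},\quad[{\cal T},{\cal F}]={\cal F},\quad
{\cal F}{\cal E}=\chi({\cal T}),\quad{\cal E}{\cal F}=\chi({\cal T}+1)
\label{gwa}
\end{equation}
This is a generalized Weyl algebra in the sense of \cite{bavula}.

\section{Hamiltonian Structures}

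A Hamiltonian flow preserves its Hamiltonian operator (see \cite{olver},
chapter 7), which means that $(D_t-\ell){\cal D}={\cal D}(D_t+\ell^*)$. By
(\ref{gauge}), every local Hamiltonian structure of (\ref{diag}) then has the
form
\begin{equation}
{\cal D}=H^{-1}U_x\,{\cal R}\,H^{-1}\label{DR}
\end{equation}
with ${\cal R}$ a local recursion operator. It is skew-adjoint when
${\cal R}^\dagger=-{\cal R}$, where ${\cal R}^\dagger=U_x^{-1}{\cal R}^*U_x$.
The matrices $[\Gamma,U_x]$ and $V$ are antisymmetric, and
$[[\Gamma,U_x],U]=[V,U_x]$. This gives ${\cal E}^\dagger=-{\cal E}$ and
${\cal T}^\dagger=-{\cal T}-1$, so that
\begin{equation}
\left(g({\cal T}){\cal E}^{-n}\right)^\dagger
=(-1)^ng(n-1-{\cal T})\,{\cal E}^{-n}
\end{equation}
We claim that {\em the local Hamiltonian structures of an indecomposable system
are exactly the nonzero linear combinations of}
\begin{equation}
{\cal D}_{n,g}=H^{-1}U_x\,g({\cal T})\,{\cal E}^{-n}H^{-1},\qquad m_n\mid g,
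\qquad g(n-1-\theta)=(-1)^{n+1}g(\theta)\label{all}
\end{equation}
We have just shown that there can be no others. Let ${\cal D}$ now be any such
combination. We will prove in turn the involution of the charges, the Jacobi
identity and the existence of a Hamiltonian.

We begin with Tsarev's description of the charges and the flows \cite{tsarev}.
For a density $h(u)$, write $\partial_ih=H_i\psi_i$ and
$\rho_{ij}=H_i(\partial_j\psi_i-\gamma_{ij}\psi_j)$, $i\neq j$. The equality of
mixed derivatives gives $\rho_{ij}=\rho_{ji}$, while $h$ is conserved when
$v_i\rho_{ij}=v_j\rho_{ji}$. The conserved densities of hydrodynamic type thus
correspond to the solutions $\psi$ of (\ref{darboux}). Furthermore, the flows
$H^{-1}U_x\phi$, with $\phi$ solving (\ref{darboux}), commute with one another.
Indeed, the derivation of (\ref{gauge}) did not require distinct velocities,
and it applies to each of these flows.

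Let $h,\tilde h$ correspond to $\psi,\tilde\psi$. By (\ref{split}),
$\phi={\cal R}\psi$ solves (\ref{darboux}), and
\begin{equation}
\nabla\tilde h\cdot{\cal D}\,\nabla h=\sum_i\tilde\psi_i\phi_i\,u_{i,x}
\label{invol}
\end{equation}
This is a total derivative, because
$\partial_j(\tilde\psi_i\phi_i)=\gamma_{ij}(\tilde\psi_j\phi_i+\tilde\psi_i\phi_j)$
is symmetric in $i$ and $j$. All the hydrodynamic charges are, therefore, in
involution, and the flows ${\cal D}\nabla h=H^{-1}U_x\phi$ which they generate
commute.

The Jacobi identity follows from this without further computation. Let
$\omega,\eta$ be the variational derivatives of two arbitrary local
functionals. Their Fr\'echet derivatives are self-adjoint, and the terms
containing them cancel on the left hand side of
\begin{equation}
[{\cal D}\omega,{\cal D}\eta]-{\cal D}\,\frac{\delta}{\delta u}
\int dx\;\eta\cdot{\cal D}\omega
=(\partial_{{\cal D}\omega}{\cal D})\eta-(\partial_{{\cal D}\eta}{\cal D})\omega
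-{\cal D}\,Q(\omega,\eta)\label{jacobi}
\end{equation}
Here $[\xi,\zeta]=\partial_\xi\zeta-\partial_\zeta\xi$, and $Q$ is defined by
$\int\xi\cdot Q(\omega,\eta)=\int\eta\cdot(\partial_\xi{\cal D})\omega$. The
Jacobi identity holds if (\ref{jacobi}) vanishes. The right hand side is a
bidifferential operator in $\omega=H\psi$ and $\eta=H\tilde\psi$. We can write
it as a finite sum $\sum_{k,l}W_{kl}({\cal E}^k\psi,{\cal E}^l\tilde\psi)$,
where the $W_{kl}$ are bilinear maps which do not differentiate their
arguments. For hydrodynamic charges, both terms on the left of (\ref{jacobi})
are zero. Choosing $\psi=\Psi(z)c$ and $\tilde\psi=\Psi(\tilde z)\tilde c$,
with constant vectors $c,\tilde c$, we obtain
\begin{equation}
\sum_{k,l}z^k\tilde z^l\,W_{kl}\left(\Psi(z)c,\Psi(\tilde z)\tilde c\right)=0
\end{equation}
Since $\Psi$ is invertible, $\sum z^k\tilde z^lW_{kl}=0$ for all nonzero
$z,\tilde z$, and every $W_{kl}$ vanishes. This proves the Jacobi identity. As
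${\cal D}$ was an arbitrary combination, it proves compatibility as well.

To find a Hamiltonian, we need a solution $\psi$ of (\ref{darboux}) with
\begin{equation}
\sum_ka_k(u)\,e^k\psi=(v_1H_1,\cdots,v_NH_N)^T\label{ham}
\end{equation}
where $\sum a_kz^k$ is the symbol of ${\cal R}$. The leading coefficient is a
nonzero polynomial in $U$, and is invertible at a generic point $u^0$. On the
line $u^0+s$, (\ref{ham}) is an ordinary differential equation, and we pick an
analytic solution. In the coordinates $s=u_N$ and $u_j-u_N$, $j<N$, the system
(\ref{darboux}) consists of the $N-1$ commuting evolution equations
$\partial_j\psi=(E_j\partial_s+V_j)\psi$. By the Cauchy--Kovalevskaya theorem,
analytic data on the line extend uniquely to a local solution. With $\psi$ so
extended, the two sides of (\ref{ham}) solve (\ref{darboux}) and agree on the
line. They are, therefore, equal. The corresponding density satisfies
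$u_t={\cal D}\nabla h$, and the claim is established.

Finally, $\dagger$ is an involution of the space of recursion operators, and
it multiplies the leading symbol of an operator of order $k$ by $(-1)^k$. The
skew-adjoint operators thus have odd order. For odd $k$, each of the $\nu_k$
leading symbols is realized by $\frac12({\cal R}-{\cal R}^\dagger)$. Together
with (\ref{nu}), this proves the result stated in the introduction.

Let us note some consequences for the truncation with $N\geq3$. It has exactly
two structures of first order, given by ${\cal R}={\cal E}$ and
${\cal R}={\cal T}+\frac12$. The first order recursion operators generate only
the terms with $n\leq0$ in (\ref{all}). The lowest structure beyond these has
${\cal R}={\cal F}$, of order $N-1$, for even $N$, and
${\cal R}={\cal T}{\cal F}$, of order $N$, for odd $N$. For example, when $N=3$
we have $\chi=\theta^3-\frac14\theta$, and (\ref{Sg}) yields
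\begin{eqnarray}
{\cal F}&=&U^3{\cal E}^2+\left(3U^2+U^2V+UVU+VU^2\right){\cal E}\nonumber\\
&&+\,\tfrac34U+2UV+VU+UV^2+VUV+V^2U
\end{eqnarray}
There are five structures of third order in this case, and
${\cal T}{\cal F}$ supplies the fifth.

\section{Heavenly Equation}

For $N=2$, we have $q_{1,2}=\pm\sqrt a$, $u_{1,2}=b\pm2\sqrt a$,
$H_i^2=1/(2q_i)$ and $\chi=\theta^2-\frac14$. The third generator,
${\cal F}=({\cal T}+\frac12){\cal E}^{-1}({\cal T}+\frac12)$, is now of first
order, and (\ref{gwa}) is the enveloping algebra of $sl(2)$ at a fixed value of
the Casimir operator. This is in line with the known structure of the higher
symmetries of the linear Euler--Darboux equation (see \cite{cmp} and the work
of Shemarulin quoted there).

Let $J_0,J_1,J_2$ be the operators (\ref{DR}) for
${\cal R}={\cal E},\,{\cal T}+\frac12,\,{\cal F}$. In the variables $(a,b)$,
the first two are
\begin{equation}
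J_0=\begin{pmatrix}0&aD\\ Da&0\end{pmatrix},\qquad
J_1=\begin{pmatrix}2aDa&aDb\\ bDa&aD+Da\end{pmatrix}
\end{equation}
Up to normalization, they are the two structures of \cite{cdp}. The third is
\begin{equation}
J_2=J_1J_0^{-1}J_1=\begin{pmatrix}2a(bD+Db)a&a(Db^2+2aD+2Da)\\
(b^2D+2aD+2Da)a&2(abD+Dab)\end{pmatrix}
\end{equation}
This is the limit of the cubic Toda bracket \cite{kup}, and it generates
(\ref{heav}) from the density $\frac12\ln a$.

By (\ref{DR}), a product ${\cal R}{\cal R}'$ corresponds to
${\cal D}M{\cal D}'$, where $M=H^2U_x^{-1}$. In the present variables,
\begin{equation}
M=\begin{pmatrix}aa_x&ab_x\\ ab_x&a_x\end{pmatrix}^{-1}
\end{equation}
Let $J(c)=J_2+2cJ_1+c^2J_0$, which is $J_2$ with $b$ replaced by $b+c$, and
define
\begin{equation}
\left(J(c)M\right)^{k-1}J(c)=\sum_{j=0}^{2k}c^j\,J^{(k)}_j,\qquad
k=1,3,5,\cdots\label{closed}
\end{equation}
The left hand side is skew-adjoint, and its recursion operator has the leading
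symbol $z^k(U+c)^{2k}$. The $2k+1$ coefficients are thus independent modulo
operators of lower order. Since $\nu_k=2k+1$, {\em the operators $J^{(k)}_j$
form a basis of all the local Hamiltonian structures of the heavenly equation}.
There are three of first order, seven of third order, eleven of fifth order and
so on. The operator of Olver and Nutku \cite{on} is
$J^{(3)}_6=J_0MJ_0MJ_0$.

Both series of Legendre charges of \cite{cdp} are of hydrodynamic type, and by
(\ref{invol}) they are in involution for all of these structures. The origin of
the second series in the Lax function was left open there, and we note that it
comes from the zeros of $\lambda=L^2$. If $q_+(\epsilon)$ is a root of
$\lambda=\epsilon$ and $d=b^2-4a$, then, with the appropriate branch of the
square root,
\begin{equation}
\mathop{\rm Res}_{q=q_+(\epsilon)}\frac{dq}{q(\lambda-\epsilon)}
=\frac1{\sqrt{(b-\epsilon)^2-4a}}
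=\sum_{k\geq0}\epsilon^k\,d^{-(k+1)/2}P_k\!\left(b/\sqrt d\right)
\end{equation}
In the gas variables of \cite{cdp}, $b=2u$ and $d=4/v^2$. The residue of
$L^{-2k-2}\,dq/q$ at $q_+(0)$ is, therefore, the density
$(v/2)^{k+1}P_k(uv)$ of the second series.

\section{Summary and Discussions}

We have classified the local recursion operators and the local Hamiltonian
structures of every truncation (\ref{trunc}) of the generalized Benney lattice.
The structures are listed in (\ref{all}) and counted in (\ref{count}). They are
mutually compatible, and all the hydrodynamic charges commute with respect to
each of them. For the heavenly equation they are contained in the single
formula (\ref{closed}). Its third structure of first order has a counterpart
for every $N$, whose order grows with $N$.

Let us add a few remarks on the scope of these results. The list (\ref{all})
does not involve the velocities, so that all the flows of the hierarchy with
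distinct velocities have the same structures. It also applies to other
Frobenius manifolds. Suppose, for instance, that $V$ commutes with no
non-scalar diagonal matrix and is diagonalizable, with $r$ distinct eigenvalues
no two of which differ by an integer. Then (\ref{last}) shows that the system
is indecomposable, and the block form of $\Theta$ gives $\deg m_n=nr$. Hence
\begin{equation}
\nu_k=k+1+\left\lfloor\frac{k}{r-1}\right\rfloor
\end{equation}
For $k=1$, a third structure is present precisely when $r=2$, in agreement with
\cite{pt,romano}.

Indecomposability cannot be dropped. If $G_C$ terminates identically for a
non-scalar $C$, which we may take to be invertible, then $z^kG_C$ is a
polynomial solution of (\ref{split}) for large odd $k$. The arguments of
section 4 show that the skew-adjoint part of the corresponding operator
(\ref{DR}) is a Hamiltonian structure, provided its symbol also obeys
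(\ref{split}). This is so because the operator, and hence its adjoint, is
invariant under all the flows $H^{-1}U_x\phi$: its symbol obeys (\ref{det}) for
velocities with arbitrary values at a given point. The adjoint is in fact given
directly by (\ref{invol}), since $G_C(z)^T=G_C(-z)$ and $eG_C=0$ make
$\sum_i\bigl(\tilde\psi_i({\cal R}\psi)_i+\psi_i({\cal R}\tilde\psi)_i\bigr)
u_{i,x}$ the $x$ derivative of
\[
\tilde\psi^T\,\frac{z^kG_C(z)+\tilde z^kG_C(-\tilde z)}{z+\tilde z}\,\psi
\]
for $\psi=\Psi(z)c$, $\tilde\psi=\Psi(\tilde z)\tilde c$. The quotient is a
polynomial in $z$ and $\tilde z$, so that this is an identity between
bidifferential operators, and ${\cal R}^\dagger=-{\cal R}$. The leading
coefficient $C$ is not a polynomial in $U$, and the structure is missing from
(\ref{all}).

The coefficient of $D^k$ in a structure (\ref{all}) of order $k$ is
$f(U)H^{-2}U_x^{1-k}$, with $f$ a nonzero polynomial. The structures of first
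order are thus the only ones which remain regular where some $u_{i,x}$
vanishes. In particular, the operators $J_0,J_1,J_2$ span all the Hamiltonian
structures of the heavenly equation which are polynomial in the derivatives.
Our statements are local, and the Hamiltonians obtained from (\ref{ham}) need
not be single valued globally. We have not considered nonlocal operators, nor
the lattice before truncation.

\end{document}
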